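\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title{The sharp cost of a finite perimeter\\ in two-phase eigenvalue optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimization, among subsets $E$ of given volume of a smooth bounded domain $\Om\subset\R^n$, of the first Dirichlet eigenvalue of $-\dv((1+(b-1)\one_E)\n\,\cdot\,)-\kappa\one_E$, where $b>1$ and $\kappa\geq0$. Minimizing sequences are expected to develop microstructure, and we determine how fine it has to be. If $\partial\Om$ is connected and $\Om$ is not a ball, the best set of perimeter at most $L$ misses the infimum by an amount comparable to $L^{-2}$. This holds in every dimension $n\geq2$ and for all values of the parameters. Consequently, a perimeter penalization of weight $\gamma$ raises the optimal value by an amount of order $\gamma^{2/3}$, and its minimizers have perimeter of order $\gamma^{-1/3}$. The proof has two parts: (1) a lower bound, obtained from a dissipation inequality along the heat flow and a rigidity theorem for curl-free optimal fluxes; (2) a matching curved laminate, whose construction requires no regularity of the relaxed optimal density.
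\end{abstract}

\tableofcontents

\section{Introduction and main results}

Since the work of Murat and Tartar \cite{MT}, it has been understood that the best arrangement of two conducting materials is usually not a set but a fine mixture. For the first Dirichlet eigenvalue, the relaxed problem was analysed by Cox and Lipton \cite{CL}. Casado-D\'iaz \cite{CD2} proved that a smooth simply connected domain with connected boundary carries an optimal set only if it is a ball. Mazari, Nadin and Privat \cite{MNP} studied a version from population dynamics, in which the set also provides resources, and showed that outside the ball no optimal set has a $C^2$ boundary.

These theorems say that an optimal shape should not be looked for. They do not say what can be achieved with a shape. A design that is to be built, or a habitat that is to be laid out, has a limited amount of interface. We therefore ask:
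\begin{center}
\emph{How close to the infimum can one get with a set of perimeter at most $L$?}
\end{center}
We answer this question up to multiplicative constants, for the classical two-phase problem and for the weighted one at the same time. In short:
\begin{itemize}
\item in every smooth domain, the error is at most $CL^{-2}$;
\item the error is at least $C^{-1}L^{-2}$, unless some relaxed optimal flux is curl-free;
\item if the boundary is connected, this exception can occur only in a ball.
\end{itemize}

\subsection{Mathematical setup}

Throughout, $n\geq2$ and $\Om\subset\R^n$ is a bounded connected open set with $C^\infty$ boundary. We fix $b>1$, $\kappa\geq0$ and $V\in(0,|\Om|)$. For a measurable set $E\subset\Om$, let
\[
\lambda(E)=\min\left\{\int_\Om\big(1+(b-1)\one_E\big)|\n v|^2-\kappa\int_Ev^2\ :\ v\in H^1_0(\Om),\ \int_\Om v^2=1\right\}.
\]
The optimization problem is
\begin{equation}\tag{$P$}\label{P}
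\boxed{\ \inf\{\lambda(E)\ :\ E\subset\Om,\ |E|=V\}.\ }
\end{equation}
The case $\kappa=0$ is the two-phase conductor problem of \cite{CL,CD2}. For $\kappa>0$ and $b=1+\alpha\kappa$, $\lambda(E)$ is the eigenvalue $\lambda_\alpha(\kappa\one_E)$ of \cite{MNP}.

The relaxation of \eqref{P} involves the harmonic mean of the conductivities. Set
\[
c=1-\frac1b,\qquad \chi(s)=1-cs,\qquad \mathcal M=\Big\{\theta\in L^\infty(\Om):0\leq\theta\leq1,\ \int_\Om\theta=V\Big\},
\]
and
\begin{equation}\label{relax}
\lambda^*=\min\left\{\int_\Om\frac{|\n v|^2}{\chi(\theta)}-\kappa\theta v^2\ :\ \theta\in\mathcal M,\ v\in H^1_0(\Om),\ \int_\Om v^2=1\right\}.
\end{equation}
The minimum is attained, because $(s,\xi)\mapsto|\xi|^2/\chi(s)$ is convex. A \emph{relaxed minimizer} is a minimizing pair $(\theta,u)$ with $u\geq0$, and its \emph{flux} is $q=\n u/\chi(\theta)$. Clearly $\lambda(E)\geq\lambda^*$ when $|E|=V$. The infimum in \eqref{P} equals $\lambda^*$; this is classical and also follows from Theorem~\ref{T3}. Writing $\Per(E)$ for the perimeter of $E$ relative to $\Om$, we study
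\[
\delta(L)=\inf\{\lambda(E)\ :\ |E|=V,\ \Per(E)\leq L\}-\lambda^*.
\]

\subsection{Main results}

\paragraph{The sharp law.}
\begin{theorem}\label{T1}
Assume that $\partial\Om$ is connected and that $\Om$ is not a ball. There exist $C,L_0>0$, depending on $\Om,b,\kappa,V$, such that
\[
\frac1{CL^2}\leq\delta(L)\leq\frac C{L^2}\qquad\text{for all }L\geq L_0.
\]
\end{theorem}

Balls have to be excluded. For $\kappa=0$ they carry an optimal set \cite{ALT,CMS}. At low contrast and for $n=2,3$, this set is a ball or the union of a ball and a shell \cite{La}, so that $\delta(L)=0$ for large $L$.

The usual way of restoring existence is to penalize the perimeter \cite{AB,Lin}. Theorem~\ref{T1} gives the exact order of the effect of this penalization.

\begin{corollary}\label{C1}
Under the assumptions of Theorem~\ref{T1}, for every $\gamma>0$ the functional $\lambda(E)+\gamma\Per(E)$ has a minimizer among sets of volume $V$. For small $\gamma$, every minimizer $E_\gamma$ satisfies
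\[
C^{-1}\gamma^{2/3}\leq\lambda(E_\gamma)-\lambda^*\leq C\gamma^{2/3},\qquad C^{-1}\gamma^{-1/3}\leq\Per(E_\gamma)\leq C\gamma^{-1/3}.
\]
\end{corollary}

\paragraph{Domains of arbitrary topology.}
Theorem~\ref{T1} follows from two more general statements.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] If no relaxed minimizer has a curl-free flux, there exists $C>0$ such that every set $E$ of finite perimeter and volume $V$ satisfies
\[
\big(\lambda(E)-\lambda^*\big)\Per(E)^2\geq C^{-1}.
\]
\item[(ii)] If $\partial\Om$ is connected and some relaxed minimizer has a curl-free flux, then $\Om$ is a ball.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
There exists $C>0$ such that, for every small $\ell>0$, some set $E$ of volume $V$ satisfies
\[
\Per(E)\leq C\ell^{-1}\qquad\text{and}\qquad\lambda(E)\leq\lambda^*+C\ell^2.
\]
\end{theorem}

\begin{remark}
The exponent $2/3$ is that of the Kohn--M\"uller model of twinning \cite{KM}. In optimal design, scaling laws were obtained by Kohn and Wirth \cite{KW1,KW2} and by Potthoff and Wirth \cite{PW}, for elastic compliance under a uniform load in a rectangle or a box. In those works the relaxed solution is explicit. Here it is unknown, and no continuity of $\theta$ or regularity of the free boundaries of $\{0<\theta<1\}$ is available. To our knowledge, no rate was known for \eqref{P} in either direction, even for $\kappa=0$.
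\end{remark}

\subsection{A biological application of the result}

Consider a population with density $\varrho$, governed by
\[
\partial_t\varrho=\dv\big((1+(b-1)\one_E)\n\varrho\big)+(\kappa\one_E-m)\varrho-\varrho^2\ \text{ in }\Om,\qquad\varrho=0\ \text{ on }\partial\Om.
\]
Here $E$ is the favourable habitat and $m$ is a mortality rate. The population persists if and only if $\lambda(E)+m<0$; see \cite{CC}. If $\lambda^*<0$, a habitat of volume $V$ can therefore compensate any mortality below $|\lambda^*|$. By Theorem~\ref{T1}, the least amount of habitat edge that allows survival at mortality $|\lambda^*|-\e$ is of order $\e^{-1/2}$. Fragmentation is thus forced, at a rate whose exponent depends neither on the dimension nor on the shape of the domain.

\subsection{Notation and classical tools}\label{tools}

We write $\|\cdot\|$ for the norm of $L^2(\Om)$ and $f_\pm=\max(\pm f,0)$. For vector fields, $(X\wedge Y)_{ij}=X_iY_j-X_jY_i$ and $\curl X=\n\wedge X$. Constants $C$ may change from line to line, and $f\lesssim g$ means $f\leq Cg$. Besides standard elliptic regularity, we use the following results.
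\begin{itemize}
\item The Neumann heat semigroup of $\Om$ satisfies $\|\n e^{t\Delta_N}f\|_\infty\leq Ct^{-1/2}\|f\|_\infty$ for $t\leq1$ \cite{Lu}. For every $K$, its kernel is at least $C_K^{-1}t^{-n/2}$ when $t\leq1$ and $|x-y|\leq K\sqrt t$ \cite{GS}.
\item (Serrin \cite{Se}.) Let $D$ be a bounded $C^2$ domain and $f\in C^1(\R)$. If a positive solution $v\in C^2(\overline D)$ of $-\Delta v=f(v)$ vanishes on $\partial D$ and has constant normal derivative there, then $D$ is a ball.
\item (Alexandrov \cite{Al}.) A compact connected embedded hypersurface of constant mean curvature is a sphere.
\item (Unique continuation \cite[Theorem 17.2.6]{Ho}.) If $z\in H^2_{loc}$ satisfies $|\Delta z|\leq C(|z|+|\n z|)$ in a connected open set and vanishes in a ball, then $z\equiv0$.
\end{itemize}

\section{Preliminaries}

\subsection{Switching function}

For a measurable $\theta':\Om\to[0,1]$ and $v\in H^1_0(\Om)$, define the deficit
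\[
\D(\theta',v)=\int_\Om\frac{|\n v|^2}{\chi(\theta')}-(\lambda^*+\kappa\theta')v^2.
\]
It is nonnegative when $\theta'\in\mathcal M$. Note also that $\lambda^*+\kappa>0$.

Let $(\theta,u)$ be a relaxed minimizer with flux $q$. Then
\begin{equation}\label{state}
\n u=\chi(\theta)q,\qquad-\dv q=(\lambda^*+\kappa\theta)u\quad\text{in }\Om.
\end{equation}
Hence $u$ is continuous on $\overline\Om$ and positive in $\Om$. Differentiating in $\theta$, we see that $\theta$ minimizes $\theta'\mapsto\int_\Om\theta'(c|q|^2-\kappa u^2)$ on $\mathcal M$. There is therefore $\mu\in\R$ such that the \emph{switching function}
\[
\Psi=c|q|^2-\kappa u^2-\mu
\]
satisfies
\begin{equation}\label{switch}
\theta=1\ \text{ a.e. on }\{\Psi<0\},\qquad\theta=0\ \text{ a.e. on }\{\Psi>0\}.
\end{equation}

\begin{lemma}\label{Lid}
For $\theta'\in\mathcal M$ and $v\in H^1_0(\Om)$,
\begin{align*}
\D(\theta',v)={}&\int_\Om\frac{|\n v-\chi(\theta')q|^2}{\chi(\theta')}+\int_\Om\big(\theta'\Psi_++(1-\theta')\Psi_-\big)\\
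&-\int_\Om(\lambda^*+\kappa\theta)(v-u)^2-\kappa\int_\Om(\theta'-\theta)(v^2-u^2).
\end{align*}
\end{lemma}

\begin{proof}
We start from
\begin{equation}\label{square}
\frac{|\n v|^2}{\chi(\theta')}=\frac{|\n v-\chi(\theta')q|^2}{\chi(\theta')}+2q\cdot\n v-\chi(\theta')|q|^2.
\end{equation}
By \eqref{state}, $\int 2q\cdot\n v-\chi(\theta)|q|^2=\int(\lambda^*+\kappa\theta)(2uv-u^2)$. It remains to use $\int(\theta'-\theta)=0$ and the identity $(\theta'-\theta)\Psi=\theta'\Psi_++(1-\theta')\Psi_-$, which follows from \eqref{switch}.
\end{proof}

\subsection{Dissipation along the heat flow}

The next estimate is used for both bounds. It applies to every nearly optimal pair.

\begin{proposition}\label{Pheat}
Let $\theta_0\in\mathcal M$ and $v_0\in H^1_0(\Om)$, with $\|v_0\|=1$ and $\D(\theta_0,v_0)\leq1$. Let $\Delta_D$ be the Dirichlet Laplacian, and set
\[
\theta_t=e^{t\Delta_N}\theta_0,\qquad v_t=e^{t\Delta_D}v_0,\qquad q_t=\n v_t/\chi(\theta_t).
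\]
Then $\theta_t\in\mathcal M$ and, with $C=C(\Om,b,\kappa,V)$,
\[
\D(\theta_t,v_t)+\frac1b\int_0^t\|\n q_s\|^2\,ds\leq\D(\theta_0,v_0)+Ct\qquad\text{for }0<t\leq1.
\]
\end{proposition}

\begin{proof}
For $t>0$ all functions are smooth on $\overline\Om$, and $\|\n v_t\|\leq\|\n v_0\|\leq C$. Write $\chi=\chi(\theta_t)$. Both $\chi$ and $\n v_t$ solve the heat equation, so
\[
(\partial_t-\Delta)\frac{|\n v_t|^2}{\chi}=-2\chi|\n q_t|^2.
\]
On $\partial\Om$ we have $\partial_\nu\chi=0$ and $v_t=\Delta v_t=0$. Hence $\partial_\nu(|\n v_t|^2/\chi)=-2H\chi|q_t|^2$, where $H$ is the sum of the principal curvatures. By the trace inequality and $\chi\geq1/b$,
\[
\frac d{dt}\int_\Om\frac{|\n v_t|^2}\chi\leq-\frac3{2b}\|\n q_t\|^2+C.
\]
Next, $\frac d{dt}\|v_t\|^2=-2\|\n v_t\|^2$ is bounded, and
\[
\frac d{dt}\int_\Om\theta_tv_t^2=-4\int_\Om v_t\n\theta_t\cdot\n v_t-2\int_\Om\theta_t|\n v_t|^2.
\]
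Since $\n\theta_t\cdot\n v_t=-\frac1{2c}\n(\chi^2)\cdot q_t$, we have
\[
\left|\int_\Om v_t\n\theta_t\cdot\n v_t\right|=\frac1{2c}\left|\int_\Om\chi^2\dv(v_tq_t)\right|\leq C(1+\|\n q_t\|).
\]
Therefore $\frac d{dt}\D(\theta_t,v_t)\leq-\frac1b\|\n q_t\|^2+C$. Finally, $\theta_t\to\theta_0$ in $L^2$ and $v_t\to v_0$ in $H^1$ as $t\to0$, so we may integrate from $0$.
\end{proof}

\subsection{Two properties of relaxed minimizers}

For $\kappa=0$, part (i) below is known \cite{CD1}; see also \cite{CM}. Part (ii) says that $\Psi$ is small, in an integral sense, close to the places where the two phases mix or meet.

\begin{proposition}\label{Preg}
Let $(\theta,u)$ be a relaxed minimizer.
\begin{enumerate}
\item[(i)] The flux $q$ belongs to $H^1(\Om;\R^n)$, and its trace is normal to $\partial\Om$.
\item[(ii)] For every $K>0$ and $\ell\in(0,1]$,
\[
\ell^{-n}\iint_{\{x,y\in\Om,\ |x-y|\leq K\ell\}}\big(\theta(y)\Psi_+(x)+(1-\theta(y))\Psi_-(x)\big)\,dx\,dy\leq C_K\ell^2.
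\]
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{Pheat} with $(\theta_0,v_0)=(\theta,u)$. Along some sequence $t_j\to0$, $q_{t_j}$ is bounded in $H^1$. These fields are normal to $\partial\Om$ and converge to $q$ in $L^2$, which proves (i).

Set
\[
a(t)=\int_\Om\theta_t\Psi_++(1-\theta_t)\Psi_-,\qquad I(t)=\int_\Om(\theta_t-\theta)(v_t^2-u^2).
\]
We have $\D(\theta_t,v_t)\leq Ct$ and $\|v_t-u\|^2\leq Ct$. Lemma~\ref{Lid} then gives
\begin{equation}\label{aI}
\|q_t-q\|^2+a(t)\leq C(t+|I(t)|).
\end{equation}
To compute $I'$, use $\Delta v_t=\chi(\theta_t)\dv q_t-c\n\theta_t\cdot q_t$ and $\chi(\theta_t)+c(\theta_t-\theta)=\chi(\theta)$. This yields
\[
I'(t)=-2\int_\Om\chi(\theta)\n\theta_t\cdot(v_tq_t-uq)+2\int_\Om(\theta_t-\theta)\chi(\theta_t)v_t\dv q_t.
\]
Since $\|\n\theta_t\|_\infty\leq Ct^{-1/2}$, it follows that
\[
|I'(t)|\leq C\big(1+t^{-1/2}\|q_t-q\|+\|\n q_t\|\big).
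\]
Let $M(t)=\sup_{(0,t]}|I|$. We integrate from $I(0^+)=0$, using \eqref{aI} and $\int_0^t\|\n q_s\|^2ds\leq Ct$. We obtain $M(t)\leq Ct+C\sqrt{t(t+M(t))}$, and hence $M(t)\leq Ct$. Thus $a(\ell^2)\leq C\ell^2$, and the lower bound on the heat kernel gives (ii).
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{Bibliographical comments}

For $\kappa=0$, Casado-D\'iaz \cite{CD1,CD2} showed that the flux of an optimal \emph{set} is curl-free, and deduced from this a problem of Serrin type. We follow this general plan, with two differences.

First, we need curl-freeness for limits of nearly optimal sets, and these limits may be true mixtures. We obtain it by a quantitative renormalization in the spirit of DiPerna and Lions \cite{DL}.

Second, the rigidity statement has to cover mixtures, as well as the case $\lambda^*<0$, in which $u$ may have local minima and interfaces may be nested infinitely often. Infinite nesting is excluded by averaging over the translations of an inclusion, an idea that goes back to Earnshaw's theorem in electrostatics.

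\subsection{Proof of (i)}

Suppose that $|E_j|=V$ and $\lambda(E_j)-\lambda^*\leq t_j:=j^{-1}\Per(E_j)^{-2}$. By the relative isoperimetric inequality, $t_j\to0$. Apply Proposition~\ref{Pheat} to $\one_{E_j}$ and its normalized positive eigenfunction. There is a time $s_j\in(0,t_j)$ at which the evolved triple, denoted by $(\theta^j,v^j,q^j)$, satisfies
\[
\D(\theta^j,v^j)\leq Ct_j,\qquad\|q^j\|_{H^1}\leq C,\qquad\|v^j\|\to1.
\]
Up to a subsequence, $\theta^j\rightharpoonup\theta$ weakly-$*$, $v^j\rightharpoonup u$ in $H^1_0$, and $q^j\to q$ strongly in $L^2$. Then $\n u=\chi(\theta)q$, and $(\theta,u)$ is a relaxed minimizer with flux $q$.

The densities $\theta^j$ are nearly characteristic functions. Indeed, by the divergence theorem and the Neumann condition,
\[
\|\theta^j-\one_{E_j}\|_{L^1}=-2\int_0^{s_j}\!\!\int_{E_j}\Delta e^{s\Delta_N}\one_{E_j}\,ds\leq C\sqrt{t_j}\,\Per(E_j)\to0.
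\]
Hence $\theta^j(1-\theta^j)\to0$ in $L^2$.

Let $\sigma(s)=1+(b-1)(3s^2-2s^3)$. On $[0,1]$ we have $|\sigma'(s)|+|\sigma(s)\chi(s)-1|\leq Cs(1-s)$. Therefore
\[
p^j:=\sigma(\theta^j)\n v^j=\sigma(\theta^j)\chi(\theta^j)q^j\longrightarrow q\quad\text{in }L^1.
\]
From $\curl(\chi(\theta^j)q^j)=0$ we get $c\,\n\theta^j\wedge q^j=\chi(\theta^j)\curl q^j$. Consequently
\[
\curl p^j=\frac1c\,\sigma'(\theta^j)\chi(\theta^j)^2\curl q^j\longrightarrow0\quad\text{in }L^1.
\]
Thus $\curl q=0$, contrary to the assumption. \qed

\subsection{Proof of (ii)}

The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{Lhole}
Let $\kappa>0$, let $(\theta,u)$ be a relaxed minimizer and let $\Om_0\Subset\Om$. There exists $\e_0>0$ with the following property. If $D\subset\Om_0$ is open, $|D|\leq\e_0$, $|q|\leq\e_0$ a.e. in $D$, and $\theta=1$ a.e. near $\partial D$, then $\theta=1$ a.e. in $D$.
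\end{lemma}

Assume that $\partial\Om$ is connected and that $\curl q=0$. By Proposition~\ref{Preg}(i), the extension of $q$ by zero is curl-free in $\R^n$, so $q=\n w$ for some function $w$. By \eqref{state}, $w\in W^{2,p}_{loc}(\Om)$ for all $p<\infty$. In particular $q$ and $\Psi$ are continuous in $\Om$.

Near a point where $q\neq0$, we can use $w$ as a $C^1$ coordinate. The relation $\n u=\chi(\theta)\n w$ then shows that $u$ and $\theta$ are functions of $w$. Hence
\begin{equation}\label{F}
-\Delta w=F(w)\qquad\text{for some bounded Borel function }F.
\end{equation}
The same holds near any compact connected level hypersurface of $w$ on which $q\neq0$. Such a hypersurface has a product neighbourhood foliated by compact connected level hypersurfaces, which we call leaves.

Let $S$ be the set of points of $\Om$ having no neighbourhood in which $\theta=0$ a.e., and no neighbourhood in which $\theta=1$ a.e. This set is relatively closed and nonempty, and $\Psi=0$ on $S$ by \eqref{switch}.

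\paragraph{Step 1: interfaces.}
We call \emph{interface} a connected component $\Gamma$ of a level set of $w$ in $\Om$ that contains a point $x_0\in S$ with $q(x_0)\neq0$. The set
\[
\{x\in\Gamma\cap S\ :\ u(x)=u(x_0),\ |q(x)|=|q(x_0)|\}
\]
is closed in $\Gamma$. It is also open in $\Gamma$: near each of its points, $S$ is a union of level sets of $w$, $u$ is a function of $w$, and $\Psi=0$ on $S$.

Thus $\Gamma\subset S$, and $u$ and $|q|$ are positive constants on $\Gamma$. It follows that $\Gamma$ is a compact $C^1$ hypersurface, with H\"older continuous normal. It bounds a domain $D_\Gamma$, and $D_\Gamma\Subset\Om$ because $\R^n\setminus\Om$ is connected. Distinct interfaces are disjoint.

\paragraph{Step 2: a connected open set $D\subset\Om$ that meets $S$ meets an interface.}
Almost everywhere on $\{q=0\}$ we have $\dv q=0$, that is, $\lambda^*+\kappa\theta=0$.

If $\kappa=0$, the set $\{q=0\}$ is therefore negligible. Since $\theta\not\equiv0$, \eqref{switch} gives $\mu>0$. Hence $q\neq0$ on $S$, and the claim follows.

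Let $\kappa>0$. We first check that $\theta=0$ a.e. on $\{q=0\}$. Otherwise this set has positive measure, and $\theta=-\lambda^*/\kappa\in(0,1)$ on it. Adding to $\theta$ a small nonzero function supported there and orthogonal to $1$ and $u^2$ gives another relaxed minimizer, with the same $u$ and $q$. This contradicts \eqref{state}.

Suppose now that $q=0$ on $S\cap D$, so that $\theta=0$ a.e. on $S\cap D$. Let $O$ be the largest open set on which $\theta=1$ a.e. Since $D$ meets $S$, the set $O\cap D$ is neither empty nor equal to $D$. So there is a ball $B\subset O\cap D$ with a point $x\in\partial B\cap S\cap D$. From $\Psi\leq0$ in $B$, $\Psi(x)=0$ and $q(x)=0$, we get $u\geq u(x)$ in $B$. As $-b\Delta u=(\lambda^*+\kappa)u>0$ in $B$, Hopf's lemma gives $q(x)\neq0$, a contradiction.

\paragraph{Step 3: an interface that is not isolated in $S$ is a sphere.}
Let $\Gamma=\{w=s_0\}$ be such an interface, and let $\tau$ be the value of $|q|$ on it. There are interfaces $\Gamma_j=\{w=s_j\}$ in its product neighbourhood, with $s_j\to s_0$ and $s_j\neq s_0$. Set
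\[
N=\frac q{|q|},\qquad P=|q|^2-\tau^2+2\int_{s_0}^wF.
\]
Then $P=0$ on $\Gamma$, and $P$ equals a constant $P_j$ on $\Gamma_j$. By \eqref{F}, the tensor $P\,\mathrm{Id}-2|q|^2(\mathrm{Id}-N\otimes N)$ is divergence-free. Let $\Sigma_j$ be the shell between $\Gamma$ and $\Gamma_j$. For every smooth vector field $X$,
\[
\int_{\Sigma_j}P\dv X-2|q|^2(\mathrm{Id}-N\otimes N):\n X=\operatorname{sgn}(s_j-s_0)\,P_j\int_{\Gamma_j}X\cdot N.
\]
Divide by $|s_j-s_0|$. By the coarea formula, the left-hand side tends to $-2\tau\int_\Gamma\dv_\Gamma X$. The choice $X(x)=x$ shows that $P_j/(s_j-s_0)$ converges. Hence $\Gamma$ has constant mean curvature in the weak sense. It is therefore smooth, and it is a sphere by Alexandrov's theorem.

\paragraph{Step 4: if all interfaces are isolated in $S$, one of them is a sphere.}
By Step 2, interfaces exist. We claim that one of them satisfies $D_\Gamma\cap S=\emptyset$.

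If not, Step 2 provides interfaces $\Gamma_k$ whose interiors satisfy $D_{k+1}\Subset D_k$. Let $Z=\bigcap_k\overline{D_k}$. Each point of $\partial Z$ is a limit of points of the $\Gamma_k$. It thus belongs to $S$ but to no interface, so $q=0$ on $\partial Z$. In particular $\kappa>0$, by Step 2. Moreover,
\[
|D_k\setminus Z|\to0\qquad\text{and}\qquad\sup_{D_k\setminus Z}|q|\to0.
\]
Since $\Gamma_k$ is isolated, $\theta=1$ near it on one side and $\theta=0$ on the other. Choose a leaf $\Gamma_k'$ very close to $\Gamma_k$, on the side where $\theta=1$. The region between $\Gamma'_k$ and $\Gamma'_{k+2}$ lies in $D_{k-1}\setminus Z$ and contains $\Gamma_{k+1}\subset S$. For large $k$, this contradicts Lemma~\ref{Lhole} and proves the claim.

For an interface with $D_\Gamma\cap S=\emptyset$, $\theta$ is constant in $D_\Gamma$. So $-\Delta u=\Lambda u$ in $D_\Gamma$ for some constant $\Lambda$, while $u$ and $|\n u|\neq0$ are constant on $\Gamma$. Necessarily $\Lambda\neq0$, and $u-u|_\Gamma$ has a strict sign in $D_\Gamma$. The partial hodograph transform of \cite{KN} turns this into a smooth elliptic problem with an oblique boundary condition. Difference quotients and Schauder estimates then show that $\Gamma$ is smooth and that $u\in C^\infty(\overline{D_\Gamma})$. By Serrin's theorem, $\Gamma$ is a sphere.

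\paragraph{Step 5: propagation of the symmetry.}
We now have an interface $\partial B_{r_0}$, which we may take centred at $0$.

We first show that if $w$ and $|q|\neq0$ are constant on a sphere $\partial B_r\subset\Om$, then $w$ is radial near this sphere. With $F$ as in \eqref{F}, let $\varrho\in C^{1,1}$ solve the Carath\'eodory equation
\[
\varrho''(s)=\frac{n-1}{\varrho}\,\varrho'^2+F(s)\varrho'^3,
\]
with $\varrho=r$ and $\varrho'=1/\partial_rw$ at the level $s=w|_{\partial B_r}$. The function $\tilde w=\varrho(w)$ satisfies
\[
\Delta\tilde w=\frac{n-1}{\tilde w}|\n\tilde w|^2+F(w)\varrho'(w)\big(|\n\tilde w|^2-1\big).
\]
Hence $z=\tilde w-|x|$ satisfies $|\Delta z|\leq C(|z|+|\n z|)$, and $z$ and $\n z$ vanish on $\partial B_r$. Extending $z$ by zero from either side and using unique continuation gives $z=0$ near the sphere. So $w$, and with it $u$ and $\theta$, are radial there.

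Let $R>r_0$ be maximal such that $B_R\subset\Om$ and $u,w$ are radial in $\{r_0\leq|x|<R\}$. If $\partial B_R$ meets $\partial\Om$, then $u=0$ on $\partial B_R$, and so $\Om=B_R$. Suppose instead that $\partial B_R\subset\Om$. If $q\neq0$ on $\partial B_R$, the symmetry extends past $R$ by the previous paragraph. If $\Psi\neq0$ on $\partial B_R$, it extends by analyticity.

It remains to exclude the case $q=0$ and $\Psi=0$ on $\partial B_R$. Write $q=g(r)x/r$, so that $g(r_0)\neq0$ and $g(R)=0$.

If $\lambda^*\geq0$, then $r^{n-1}g(r)$ is a negative multiple of $\int_{B_r}(\lambda^*+\kappa\theta)u$. It is therefore nonincreasing, and negative at $r_0$. This contradicts $g(R)=0$.

If $\lambda^*<0$, set
\[
\mathcal H=g^2+\lambda^*\big(u^2-u(R)^2\big)+\Psi_-,\qquad\text{where }\Psi=cg^2-\kappa\big(u^2-u(R)^2\big).
\]
Then $\mathcal H\geq(1-c)g^2$. This is clear where $u\leq u(R)$, and elsewhere it follows from $\Psi_-\geq-\Psi$ and $\lambda^*+\kappa>0$. Since $(\Psi_-)'=-\theta\Psi'$ a.e., \eqref{state} gives
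\[
\mathcal H'=-\frac{2(n-1)}r\chi(\theta)g^2\geq-C\mathcal H.
\]
As $\mathcal H(R)=0$, we get $\mathcal H(r_0)\leq0$, which contradicts $g(r_0)\neq0$. Thus $\Om$ is a ball. \qed

\section{Proof of Theorem \ref{T3}}

\subsection{Steps of the proof}

Fix a relaxed minimizer $(\theta,u)$. We build a set $E$ and a function $v$ such that $\n v$ is within $O(\ell)$ of $\chi(\one_E)q$ in $L^2$. Periodic lamination is not accurate enough, because $\theta$ may oscillate at every scale across the level sets of $u$. We proceed as follows.
\begin{itemize}
\item \textbf{Step 1:} we smooth $(\theta,u,q)$ at scale $\ell$, and control all errors by one function $\omega$ with $\|\omega\|\lesssim\ell$.
\item \textbf{Step 2:} where mixing takes place, we cut $\Om$ into layers of thickness about $\ell$ along level sets, and sort the two materials exactly along the flux lines in each layer.
\item \textbf{Step 3:} elsewhere, we match the volume cube by cube.
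\item \textbf{Step 4:} we show that all first-order errors in the energy cancel.
\end{itemize}
We fix $K=10(b+n)$. Implicit constants are independent of $\ell$, which is assumed small.

\subsection{Step 1: smoothing}

Let $d$ be the signed distance to $\partial\Om$, positive in $\Om$. Let $\pi$ be the projection onto $\partial\Om$, and let $\mathcal R=2\pi-\mathrm{id}$ be the reflection across $\partial\Om$. Both are defined near $\partial\Om$, and $D\mathcal R=\mathrm{Id}-2\n d\otimes\n d+O(|d|)$. We extend $\theta,u,q$ to a fixed neighbourhood $\tilde\Om$ of $\overline\Om$ by
\[
\theta=\theta\circ\mathcal R,\qquad u=-u\circ\mathcal R,\qquad q=-D\mathcal R^T(q\circ\mathcal R)\qquad\text{in }\tilde\Om\setminus\overline\Om.
\]
Then $\n u=\chi(\theta)q$ in $\tilde\Om$. Since $q$ is normal on $\partial\Om$, we also have $q\in H^1(\tilde\Om)$. Outside $\Om$, the chain rule and \eqref{state} give
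\begin{equation}\label{refl}
|\dv q|\lesssim1+|q|+|d||\n q|,\qquad|\Psi-\Psi\circ\mathcal R|\lesssim|d||q|^2.
\end{equation}

Let $\rho_\ell$ be a standard radial mollifier supported in $B_\ell$. Let $\xi\in C_c^\infty(-1,1)$ be equal to $1$ near $0$. Define
\[
\Theta=\theta*\rho_\ell,\qquad Q=q*\rho_\ell,\qquad U_0=u*\rho_\ell,\qquad U=U_0-\xi(d/\ell)\,U_0\circ\pi,
\]
and let $\Pi=c|Q|^2-\kappa U^2-\mu$. The function $U$ is bounded and vanishes on $\partial\Om$. Set
\[
\omega(x)^2=\ell^{2-n}\int_{\tilde\Om}e^{-|x-y|/\ell}\Big[(1+|q|^2)\big(1+\ell^{-1}\one_{\{|d|<\ell\}}\big)+|\n q|^2\Big](y)\,dy,\qquad G=|Q|+\omega.
\]
By the trace inequality, $\int_{\R^n}\omega^2\lesssim\ell^2$. Moreover $\ell|\n\omega|\leq\omega$.

\begin{lemma}\label{Lsm}
At every point $x$ within distance $3K\ell$ of $\Om$, with $B=B_{K\ell}(x)$,
\begin{gather}
\ell(1+G)+\ell|\n Q|+\ell^2|D^2Q|+\Big(\fint_B|q-Q(x)|^2\Big)^{1/2}\lesssim\omega,\label{s1}\\
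\ell(1+G^2)\lesssim\omega^2\quad\text{if }|d(x)|\leq3K\ell,\label{s2}\\
|\n U-\chi(\Theta)Q|+\ell|\n\Theta\wedge Q|\lesssim\omega,\qquad\fint_B|u-U|^2\lesssim\ell^2G^2.\label{s3}
\end{gather}
In $\Om$, the residual $r=\dv Q+(\lambda^*+\kappa\Theta)U$ satisfies $\ell G|r|\lesssim\omega^2$. Finally, $\int_\Om\Theta=V+O(\ell^2)$.
\end{lemma}

\begin{proof}
Estimates \eqref{s1} and \eqref{s2} follow from Poincar\'e's inequality and the definition of $\omega$. They show that $\omega$ and $G$ vary by bounded factors over distances $O(\ell)$.

The field
\[
W(x)=\n U_0(x)-\chi(\Theta(x))Q(x)=\int\rho_\ell(x-y)\chi(\theta(y))\big(q(y)-Q(x)\big)\,dy
\]
satisfies $|W|+\ell|\n W|\lesssim\omega$. Taking its curl gives the bound on $\n\Theta\wedge Q$. With Poincar\'e's inequality, this proves \eqref{s3} with $U_0$ in place of $U$.

For points $x,y$ within $O(\ell)$ of each other and of $\partial\Om$, we have $|\mathcal Rx-\mathcal Ry|=|x-y|(1+O(\ell))$ and $|\det D\mathcal R|=1+O(\ell)$. Hence
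\begin{equation}\label{ker}
\rho_\ell(\mathcal Rx-\mathcal Ry)\,|\det D\mathcal R(y)|=\rho_\ell(x-y)+O(\ell^{1-n}).
\end{equation}
Since $u$ is odd and vanishes on $\partial\Om$, \eqref{ker} gives $|U_0(x)|\lesssim\ell\fint_B|u|\lesssim\ell^2G$ for $x\in\partial\Om$. Since the tangential part of $q$ vanishes on $\partial\Om$, Poincar\'e's inequality shows that the tangential part of $Q$ is $O(\omega)$ there. The same then holds for $\n U_0$. Therefore $|U-U_0|\lesssim\ell^2G$ and $|\n(U-U_0)|\lesssim\omega$, which proves \eqref{s3}.

Where $d\geq\ell$, \eqref{state} gives $|r|\lesssim\fint_B|u-U_0(x)|\lesssim\ell G$. Where $d<\ell$, \eqref{refl} gives $|r|\lesssim1+G$. The bound on $r$ follows from \eqref{s1} and \eqref{s2}.

Finally,
\[
\int_\Om(\Theta-\theta)=\iint_{\Om\times\Om}\rho_\ell(x-\mathcal Ry)\,|\det D\mathcal R(y)|\,\big(\theta(y)-\theta(x)\big)\,dx\,dy.
\]
The kernel is supported in a set of measure $O(\ell^{n+1})$. By \eqref{ker}, it is symmetric up to $O(\ell^{1-n})$. The integral is thus $O(\ell^2)$.
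\end{proof}

Cover $\Om$ by a grid of cubes $T$ of side $\ell$, keeping those that meet $\Om$. Let $\omega_T$ and $G_T$ be the values of $\omega$ and $G$ at the centre of $T$. Let $T'$ and $T''$ be the sets of points of $\overline\Om$ within distance $K\ell$ and $(K+3)\ell$ of $T$, respectively. Define
\[
\theta_T^1=\ell^{-n}\!\int_{T''}\theta,\qquad\theta_T^0=\ell^{-n}\!\int_{T''}(1-\theta),\qquad m_T=\min(\theta_T^0,\theta_T^1),
\]
\[
\Lambda_T=\theta_T^1\sup_{T'}\Pi_++\theta_T^0\sup_{T'}\Pi_-.
\]
On $T'$ we have $\Theta\lesssim\theta_T^1$ and $1-\Theta\lesssim\theta_T^0$. By Lemma~\ref{Lsm} and the bound $|U-U_0|\lesssim\ell^2G$, we have $\Pi=\Psi*\rho_\ell+O(\omega^2)$. Using also \eqref{refl} and \eqref{s2}, we get
\[
\sup_{T'}\Pi_\pm\lesssim\ell^{-n}\int_{T''}\Psi_\pm+\omega_T^2.
\]
Proposition~\ref{Preg}(ii) therefore gives
\begin{equation}\label{sum}
\sum_T\ell^n(\omega_T^2+\Lambda_T)\lesssim\ell^2,\qquad\sum_T\ell^nG_T^2\lesssim1.
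\end{equation}

\subsection{Step 2: sorting the materials along flux lines}

Let $\eta_0:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a small constant $\e>0$, set
\[
\eta=\eta_0\Big(\frac\omega{\e|Q|}\Big)\,\eta_0\Big(\frac{4|\Pi|}{c|Q|^2}\Big),\qquad\psi=\int_0^U\frac{ds}{\sqrt{\ell^2+|\kappa s^2+\mu|/c}},
\]
with $\eta=0$ where $Q=0$. By Lemma~\ref{Lsm}, $|\n\Pi|\lesssim G\omega/\ell$ and $|\n\eta|\lesssim1/\ell$.

Let $y\in\overline\Om$ with $\eta(y)>0$. On $B_{K\ell}(y)$, with constants independent of $\e$,
\[
\ell+\omega+|Q-Q(y)|\lesssim\e|Q(y)|,\qquad|\Pi-\Pi(y)|\lesssim\e|Q(y)|^2.
\]
Moreover $|\Pi(y)|\leq\frac c2|Q(y)|^2$. If $\e$ is small, then on this ball $\kappa U^2+\mu$ is positive and
\[
\frac{|Q|}2\leq\sqrt{\ell^2+(\kappa U^2+\mu)/c}\leq2|Q|.
\]
With $N=Q/|Q|$ and $\varpi=\omega/|Q|\lesssim\e$, Lemma~\ref{Lsm} then yields
\begin{equation}\label{act}
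\frac1{4b}\leq N\cdot\n\psi\leq4,\qquad|N\wedge\n\psi|+\ell|N\wedge\n\Theta|+\ell|\n N|+\ell^2|D^2N|\lesssim\varpi.
\end{equation}

Let $\mathcal A$ be the set of points $x\in\Om$ such that $\psi(x)\notin\ell\mathbb Z$ and $x\in B_{K\ell/2}(y)$ for some such $y$. Starting from $x\in\mathcal A$, follow the integral curve of $N$ backwards and forwards until $\psi\in\ell\mathbb Z$. This defines the \emph{segment} of $x$, with a lower and an upper endpoint. Its length is at most $4b\ell$. It stays in $\overline\Om$, because $\psi=0$ on $\partial\Om$.

Define $A_-$ and $A_+$ by solving, along each segment,
\begin{align*}
\dv(A_-N)&=1-\Theta,&&A_-=0\ \text{ at the lower endpoint},\\
\dv(A_+N)&=-\Theta,&&A_+=0\ \text{ at the upper endpoint}.
\end{align*}
These are linear ordinary differential equations, and their solutions are smooth in $\mathcal A$. On $T\cap\mathcal A$ they satisfy
\begin{equation}\label{Asize}
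0\leq A_-\lesssim\ell\theta_T^0,\qquad0\leq A_+\lesssim\ell\theta_T^1.
\end{equation}

\begin{lemma}\label{LA}
In $\mathcal A$, $\n A_-=(1-\Theta)N+O(\varpi)$ and $\n A_+=-\Theta N+O(\varpi)$.
\end{lemma}

\begin{proof}
Let $W=\n A_--(1-\Theta)N$. At the lower endpoint, $\n A_-$ is parallel to $\n\psi$ and $N\cdot\n A_-=1-\Theta$. Hence $|W|\lesssim\varpi$ there, by \eqref{act}. Differentiating the equation $N\cdot\n A_-+A_-\dv N=1-\Theta$ gives
\[
|(N\cdot\n)W|\lesssim\big|\n\Theta-(N\cdot\n\Theta)N\big|+|\n N|(1+|W|)+\ell|D^2N|\lesssim\frac\varpi\ell(1+|W|).
\]
Since $\varpi$ varies by a bounded factor along the segment, Gronwall's lemma concludes. The proof for $A_+$ is the same, starting from the upper endpoint.
\end{proof}

In particular, $\n(A_--A_+)=N+O(\e)$. We now fix $\e$ so small that, in each of the balls $B_{K\ell}(y)$ above, $\n\psi$ and $\n(A_--A_+)$ make an angle at most $\pi/4$ with $N(y)$.

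For $x\in\mathcal A$, let $\hat\eta(x)$ be the value of $\eta$ at the lower endpoint of the segment of $x$. Set $\hat\eta=0$ in $\Om\setminus\mathcal A$. This function vanishes at distance more than $4b\ell$ from $\{\eta>0\}\cap\overline\Om$. Away from $\{\psi\in\ell\mathbb Z\}$ it is locally Lipschitz, with $N\cdot\n\hat\eta=0$ and, by \eqref{act}, $|\n\hat\eta|\lesssim1/\ell$. Define
\[
E_0=\{x\in\mathcal A:A_-<A_+\},\qquad\varphi=\hat\eta\min(A_-,A_+),\qquad v=U-c|Q|\varphi,
\]
with $\varphi=0$ outside $\mathcal A$. The function $\varphi$ vanishes at both ends of each segment. It is therefore Lipschitz and vanishes on $\partial\Om$, so $v\in H^1_0(\Om)$. Moreover,
\begin{equation}\label{Th'}
\Theta':=\Theta+\dv(\varphi N)=\hat\eta\one_{E_0}+(1-\hat\eta)\Theta\in[0,1].
\end{equation}
By \eqref{Asize}, Lemma~\ref{LA} and Lemma~\ref{Lsm}, almost everywhere in $T\cap\Om$,
\begin{equation}\label{gradv}
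0\leq\varphi\lesssim\ell m_T,\qquad|\n v-\chi(\Theta')Q|\lesssim\omega_T+G_Tm_T\,\ell|\n\hat\eta|.
\end{equation}

\subsection{Step 3: definition of the set}

Call a cube $T$ \emph{regular} if $\hat\eta=1$ a.e. in $T\cap\Om$, and \emph{singular} otherwise. In a regular cube, let $E\cap T=E_0\cap T$. In a singular cube, let $E\cap T=\Om\cap T\cap\{x_1<a_T\}$, where $a_T$ is chosen so that
\begin{equation}\label{match}
|E\cap T|=\int_{T\cap\Om}\Theta'.
\end{equation}
By \eqref{Th'}, this equality also holds in regular cubes. Summing over $T$,
\begin{equation}\label{vol}
|E|=\int_\Om\Theta=V+O(\ell^2).
\end{equation}

\paragraph{Perimeter.}
A regular cube $T$ lies in one of the balls $B_{K\ell/2}(y)$ of Step 2. Inside $T\cap\Om$, the boundary of $E$ is contained in $\{\psi\in\ell\mathbb Z\}\cup\{A_-=A_+\}$. A line parallel to $N(y)$ meets the first set a bounded number of times in $T$. Between consecutive intersections, it meets the second set at most once. The normals of these hypersurfaces make an angle at most $\pi/4$ with $N(y)$, so their area in $T$ is $O(\ell^{n-1})$. The same bound is obvious for singular cubes and for the faces of the grid. Hence
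\begin{equation}\label{per}
\Per(E)\lesssim\ell^{-1}.
\end{equation}

\paragraph{Local volume fractions.}
By \eqref{Th'}, \eqref{gradv}, \eqref{match} and the divergence theorem, every cube satisfies
\[
|E\cap T|\lesssim\ell^n\theta_T^1,\qquad|(T\cap\Om)\setminus E|\lesssim\ell^n\theta_T^0.
\]
This has two consequences. First, by \eqref{sum},
\begin{equation}\label{lin}
\int_\Om(\one_E-\theta)\Pi\leq\int_E\Pi_++\int_{\Om\setminus E}\Pi_-\lesssim\sum_T\ell^n\Lambda_T\lesssim\ell^2.
\end{equation}
Second, $\int_{T\cap\Om}|\one_E-\Theta'|\lesssim\ell^nm_T$.

\paragraph{The gradient of $v$.}
If $T$ is singular, there is a point $y\in T'$ with $\eta(y)<1$. At this point, either $|Q|\leq\omega/\e$ or $c|Q|^2\leq4|\Pi|$. In both cases,
\[
m_TG_T^2\lesssim\omega_T^2+\Lambda_T.
\]
If $T$ is regular, then $\one_E=\Theta'$ and $\n\hat\eta=0$ a.e. in $T\cap\Om$. Combining these facts with \eqref{gradv} and \eqref{sum}, we obtain
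\begin{equation}\label{err}
\|\n v-\chi(\one_E)Q\|\lesssim\ell.
\end{equation}

\subsection{Step 4: the energy estimate}

Set
\[
\phi_1=v-U,\qquad\zeta_1=\one_E-\Theta,\qquad\phi_2=u-U,\qquad\zeta_2=\theta-\Theta.
\]
By \eqref{gradv}, \eqref{err} and Lemma~\ref{Lsm}, for $i=1,2$ we have $\phi_i\in H^1_0(\Om)$ and
\begin{equation}\label{phi}
\int_{T\cap\Om}\phi_i^2\lesssim\ell^{n+2}G_T^2,\qquad\n\phi_i=-c\zeta_iQ+e_i\quad\text{with }\|e_i\|\lesssim\ell.
\end{equation}
In particular $\|\phi_i\|+\|\phi_i/G\|\lesssim\ell$.

When $\kappa>0$, the energy contains the products $\zeta_i\phi_i$, which are pointwise of order $\ell$ only. The next lemma shows that their integrals are of second order.

\begin{lemma}\label{Lcanc}
For $i=1,2$, $\left|\int_\Om U\zeta_i\phi_i\right|\lesssim\ell^2$.
\end{lemma}

\begin{proof}
Let $Y=Q/(|Q|^2+\omega^2)$. Then $|Y|\lesssim1/G$ and $|\dv(UY)|\lesssim1+\omega/(\ell G^2)$. By \eqref{phi},
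\[
c\zeta_i=c\zeta_i\frac{\omega^2}{|Q|^2+\omega^2}+Y\cdot(e_i-\n\phi_i).
\]
Multiply by $U\phi_i$ and integrate the last term by parts. This gives
\[
\left|\int_\Om U\zeta_i\phi_i\right|\lesssim\int_\Om\frac{|\phi_i|}G(\omega+|e_i|)+\int_\Om\phi_i^2\Big(1+\frac\omega{\ell G^2}\Big)\lesssim\ell^2+\ell\sum_T\ell^n\omega_T\lesssim\ell^2.\qedhere
\]
\end{proof}

Let $\phi=v-u=\phi_1-\phi_2$ and $\zeta=\one_E-\theta=\zeta_1-\zeta_2$. Apply the algebraic identity \eqref{square}, with $Q$ in place of $q$, to both $(\one_E,v)$ and $(\theta,u)$, and subtract. Since $\D(\theta,u)=0$, \eqref{err} and \eqref{phi} give
\[
\D(\one_E,v)\leq C\ell^2+\int_\Om2Q\cdot\n\phi+\zeta\big(c|Q|^2-\kappa u^2\big)-2(\lambda^*+\kappa\one_E)u\phi.
\]
By the bound on the residual in Lemma~\ref{Lsm} and by \eqref{phi},
\[
\int_\Om Q\cdot\n\phi=\int_\Om(\lambda^*+\kappa\Theta)U\phi+O(\ell^2).
\]
Now substitute $u=U+\phi_2$. Terms that are quadratic in $\phi_1,\phi_2$ contribute $O(\ell^2)$. Using $\zeta_1\phi+\zeta\phi_2=\zeta_1\phi_1-\zeta_2\phi_2$, we arrive at
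\[
\D(\one_E,v)\leq C\ell^2+\int_\Om\zeta\,\Pi+\mu(|E|-V)-2\kappa\int_\Om U(\zeta_1\phi_1-\zeta_2\phi_2).
\]
By \eqref{lin}, \eqref{vol} and Lemma~\ref{Lcanc}, $\D(\one_E,v)\leq C\ell^2$.

It remains to correct the volume. Suppose that $h:=V-|E|>0$, so that $h\lesssim\ell^2$. Hyperplanes orthogonal to the first axis cut $\Om\setminus E$ into at least $1/(Ch)$ pieces of measure $h$, plus a remainder. Since $\|v\|_{H^1}\lesssim1$, one of these pieces satisfies $\int(|\n v|^2+v^2)\lesssim h$. Adding it to $E$ increases the deficit by $O(\ell^2)$ and the perimeter by $O(1)$. If $|E|>V$, we remove a piece of $E$ in the same way.

The resulting set has volume $V$ and satisfies \eqref{per}. Since $\|v\|\to1$, it also satisfies
\[
\lambda(E)-\lambda^*\leq\frac{\D(\one_E,v)}{\|v\|^2}\leq C\ell^2.
\]
Theorem~\ref{T3} is proved. \qed

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

\subsection{Conclusion}

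Under the assumptions of Theorem~\ref{T1}, no relaxed minimizer has a curl-free flux, by Theorem~\ref{T2}(ii). Theorem~\ref{T2}(i) then gives the lower bound. Theorem~\ref{T3}, with $\ell=C/L$, gives the upper bound. \qed

\medskip
For Corollary~\ref{C1}, existence follows from compactness in $BV$ and from the lower semicontinuity of $\lambda$ and $\Per$ under $L^1$ convergence of sets. Theorem~\ref{T3} with $\ell=\gamma^{1/3}$, together with Theorem~\ref{T2}, gives
\[
C^{-1}\Per(E_\gamma)^{-2}+\gamma\Per(E_\gamma)\leq\lambda(E_\gamma)-\lambda^*+\gamma\Per(E_\gamma)\leq C\gamma^{2/3}.
\]
Hence $\Per(E_\gamma)$ is comparable to $\gamma^{-1/3}$, and both bounds on $\lambda(E_\gamma)-\lambda^*$ follow. \qed

\subsection{Concluding remark}

Two questions are not settled here. We do not know whether $L^2\delta(L)$ has a limit as $L\to\infty$. And when $\partial\Om$ is disconnected, Theorems~\ref{T2}(i) and~\ref{T3} give the law $L^{-2}$ unless a curl-free optimal flux exists, but we have not classified the domains in which one does.

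\appendix
\section{Proof of Lemma \ref{Lhole}}\label{app}

Set
\[
\vartheta=(1-\theta)\one_D,\qquad k=\Big(b-\frac1{\chi(\theta)}\Big)\one_D,\qquad m=\int\vartheta.
\]
Then $0\leq k\leq C\vartheta$, and both functions are compactly supported in $D$. Suppose that $m>0$. All constants below are independent of $D$.

Consider the quadratic forms
\[
\mathcal B(v)=\D(\theta+\vartheta,v),\qquad\mathcal K(v)=\int\kappa\vartheta v^2-k|\n v|^2.
\]
For small $z\in\R^n$, the density $\theta_z=\theta+\vartheta-\vartheta(\cdot-z)$ belongs to $\mathcal M$, and
\[
\D(\theta_z,v)=\mathcal B(v)+\mathcal K(v(\cdot+z)).
\]
Let $f=-\dv(k\n u)-\kappa\vartheta u$. By \eqref{state}, the associated bilinear forms satisfy $\mathcal B(u,\cdot)=-\mathcal K(u,\cdot)=\langle f,\cdot\rangle$ on $H^1_0(\Om)$.

Let $y$ be the Newtonian potential solving $-b\Delta y=f$ in $\R^n$, and let $h=u-y$. Then $-b\Delta h=(\lambda^*+\kappa)u$ in $D$. Fix a ball $B\Supset\Om$ and an exponent $p\in(\frac{2n}{n+2},2)$. Since $|\n u|\leq\e_0$ in $D$,
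\begin{equation}\label{y}
J:=\int_B|\n y|^2\leq C\big(\|k\n u\|^2+\|\vartheta\|_{L^p}^2\big)\leq C\big(\e_0^2m+m^{2/p}\big).
\end{equation}

Fix $\xi\in C_c^\infty(\Om)$ equal to $1$ near $\overline{\Om_0}$. Set
\[
y_z=y(\cdot-z)-y,\qquad h_z=h(\cdot+z)-h,\qquad v=u+\xi y_z.
\]
On the support of $\vartheta$ we have $v(\cdot+z)=u+h_z$. Since $k\geq0$,
\[
\mathcal K(v(\cdot+z))\leq\mathcal K(u)-2\langle f,h_z\rangle+\kappa\int\vartheta h_z^2.
\]
By the symmetry and translation invariance of the Newtonian kernel,
\[
b\int|\n(\xi y_z)|^2-b\int|\n\xi|^2y_z^2=\langle f(\cdot-z)-f,y_z\rangle=-2\langle f,y_z\rangle.
\]
As $1/\chi\leq b$, it follows that
\[
\mathcal B(v)=\mathcal B(u)+2\langle f,y_z\rangle+\mathcal B(\xi y_z)\leq\mathcal B(u)+C|z|^2J.
\]
Adding the two estimates and using $\mathcal B(u)+\mathcal K(u)=0$, we get
\[
0\leq\D(\theta_z,v)\leq-2\langle f,h_z\rangle+\kappa\int\vartheta h_z^2+C|z|^2J.
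\]

We average over the sphere $|z|=s$. The mean of $h_z$ is $\frac{s^2}{2n}$ times the convolution of $\Delta h$ with a probability density supported in $B_s$, and $\Delta h\in H^1(D)$. Dividing by $s^2$ and letting $s\to0$ gives
\[
0\leq\frac{\lambda^*+\kappa}{nb}\langle f,u\rangle+C\int\vartheta|\n h|^2+CJ.
\]
Now $\langle f,u\rangle\leq C\e_0^2m-\kappa m\inf_{\Om_0}u^2$, and $\int\vartheta|\n h|^2\leq2\e_0^2m+2J$. With \eqref{y} and $m\leq\e_0$, we obtain
\[
\kappa(\lambda^*+\kappa)\inf_{\Om_0}u^2\leq C\big(\e_0^2+\e_0^{2/p-1}\big).
\]
This is false if $\e_0$ is small. \qed

\end{document}
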